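\documentclass{amsart}

\usepackage{amssymb}

\def\Ee{\mathcal{E}}
\def\Ff{\mathcal{F}}
\def\Ss{\mathcal{S}}
\def\Dd{\mathcal{D}}
\def\Uu{\mathcal{U}}
\def\Oo{\mathcal{O}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Sh{\mathrm{Sh}}
\def\Psh{\mathrm{Psh}}
\def\Sing{\mathrm{Sing}}
\def\Dist{\mathrm{Dist}}
\def\Map{\mathrm{Map}}
\def\Nat{\mathrm{Nat}}
\def\Cov{\mathrm{Cov}}
\def\Set{\mathrm{Set}}
\def\Top{\mathrm{Top}}
\def\el{\mathrm{el}}
\def\et{\textup{\'et}}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{sct}[dfn]{}

\title{The singular complex is the terminal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

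\begin{document}

\begin{abstract}
We show that on a complete metric space, and on any topos or $\infty$-topos with a countable site, the singular complex is terminal among space-valued distributions in the sense of Lawvere. No local connectivity is assumed. It follows that for a locally $n$-connected topos with a countable site the Artin--Mazur homotopy groups up to degree $n$ consist of homotopy classes of spheres, a higher-dimensional form of the path-connectedness theorem of Moerdijk and Wraith. The \'etale fundamental group of a normal variety over a countable field is shown to be the group of loops in its \'etale topos modulo homotopy. We also determine to what extent locally constant objects form a comprehension scheme on toposes, as conjectured by Berger and Kaufmann.
\end{abstract}

\maketitle

\section*{Introduction}

Homotopy invariants of a space or a topos can be obtained by mapping simplices into it, or by studying its covers. The aim of this text is to show that, under a completeness assumption, the first method is determined by the second.

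A \emph{distribution} on an $\infty$-topos $\Ee$ is a colimit-preserving functor from $\Ee$ to the $\infty$-category $\Ss$ of spaces. This is the homotopical version of a notion of Lawvere, cf.\ \cite{BF}. On a topological space, distributions are cosheaves, i.e.\ space-valued functors of open sets which satisfy the Seifert--van Kampen theorem. Distributions can be pushed forward and pulled back along geometric morphisms, and each $\Ee$ carries a terminal distribution $\star_\Ee$. These are the ingredients of a comprehension scheme. Berger and Kaufmann \cite{BK} define components, universal coverings and fundamental groups by pushing forward the terminal objects of such a scheme, so that everything depends on knowing these terminal objects. If $\Ee$ is locally contractible then $\star_\Ee$ is the shape functor. In general, the adjoint functor theorem provides $\star_\Ee$ without describing it.

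For an object $U$ of $\Ee$, the geometric morphisms $\Sh(\Delta^k)\to\Ee/U$ form a simplicial space, whose realisation we denote $\Sing(U)$. For an open subset of a sober space this is the usual singular complex. We prove the following (cf.\ Theorem \ref{main}).

\begin{theorem}\label{intro1}
Let $\Ee$ be the $\infty$-topos of sheaves on a complete site. Then $\Sing$ preserves colimits and is the terminal distribution on $\Ee$. For each $n\geq0$, its $n$-truncation is terminal among colimit-preserving functors from $\Ee$ to $n$-types.
\end{theorem}

Complete sites are introduced in Definition \ref{complete}. They include the sites of open sets of complete metric spaces and all countable sites. There is no local hypothesis. Thus the weak homotopy type of the Hawaiian earring, of the Warsaw circle, or of any Polish space is characterised by a universal property which mentions only the lattice of open sets, and neither points nor intervals. Theorem \ref{intro1} is the terminal case of a representation theorem, according to which \emph{every} distribution is the realisation of its simplicial space of elements, cf.\ Theorem \ref{representation}.

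The universal property identifies invariants of Galois type with invariants defined by paths (cf.\ Corollary \ref{higher} and Theorem \ref{etale}).

\begin{theorem}\label{intro2}
\textup{(a)} For a locally $n$-connected $\infty$-topos with a complete site, the singular complex and the shape have the same $n$-type.

\textup{(b)} For a connected normal scheme of finite type over a countable noetherian ring, the \'etale fundamental group is the group of loops in the \'etale topos modulo homotopy.
\end{theorem}

Moerdijk and Wraith \cite{MW} proved Joyal's conjecture that connected, locally connected toposes are path-connected, where in general a change of base is needed. This corresponds to the case $n=0$ of (a). Bunge and Moerdijk \cite{BM} compared the fundamental groups defined by paths and by coverings under a local hypothesis on \emph{paths}. In (a) the hypothesis concerns coverings only, and $n$ is arbitrary. Comparisons in all degrees are known for particular classes of toposes, cf.\ Moerdijk \cite{Mo} and Lurie \cite[A.4]{HA}. For metric spaces, results of type (a) belong to shape theory, cf.\ \cite{DS}. Statement (b) lies outside the range of (a), since \'etale toposes are rarely locally simply connected.

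For $n=0$, Theorem \ref{intro1} is close to work of Bunge and Funk, who relate the terminal set-valued distribution to the locally connected coreflection \cite{BF}, and of Funk on set-valued cosheaves \cite{F}. That the singular complex of a topological space is a cosheaf is Lurie's Seifert--van Kampen theorem \cite[A.3.1]{HA}. Its terminality in positive degrees appears to be new, even for compact metric spaces. Our proof rests on a selection theorem for distributions. It proceeds by successive approximation, as do \cite{MW} and Michael's selection theorem \cite{Mi}, and its first step is a finite-dimensional case of a theorem of Uspenskij \cite{U}.

Berger and Kaufmann conjecture that locally constant objects form a comprehension scheme on locally (simply) connected toposes \cite[Remark 3.10]{BK}. We show that this holds for toposes covered by simply connected objects, and indicate what fails for the two larger classes named in the conjecture. Theorem \ref{intro2} then gives conditions under which the fundamental group of the scheme consists of loops.\vspace{1ex}

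The text has three parts.\vspace{1ex}

Section \ref{distributions} collects formal properties of distributions and introduces complete sites.

Section \ref{selections} proves the selection theorem and deduces Theorem \ref{intro1}.

Section \ref{galois} treats essential morphisms, \'etale toposes, and the comprehension scheme of locally constant objects.

\section{Distributions and complete sites}\label{distributions}

We use the language of \cite{HTT}. Throughout, $n$ is a natural number or $\infty$. We write $\Ee_{\leq n}$ for the subcategory of $n$-truncated objects and $\tau_{\leq n}$ for the truncation, which is the identity if $n=\infty$. A space is \emph{$n$-connected} if it is non-empty and its homotopy groups vanish up to degree $n$. A map is $n$-connected if its homotopy fibres are. Such maps are stable under composition, pullback and colimits. The constant sheaf functor of any $\infty$-topos is denoted $\gamma^*$.

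A \emph{site} is a small $\infty$-category $C$ with a Grothendieck topology. We write $a:\Psh(C)\to\Sh(C)$ for sheafification, and identify objects of $C$ with the associated sheaves.

A \emph{polyhedron} $X$ is the realisation of a finite simplicial complex, with a fixed metric. We write $x:X\to\Ee$ for a geometric morphism $\Sh(X)\to\Ee$, and use the following standard facts.
\begin{itemize}
\item[(P1)] The stalk functors of $\Sh(X)$ are jointly conservative \cite[7.2.1.12, 7.2.3.6]{HTT}. Preservation of colimits and of finite limits can thus be checked on stalks. A sheaf, or a map of sheaves, is called $n$-connected if its stalks are.
\item[(P2)] The functor $\gamma^*:\Ss\to\Sh(X)$ has a left adjoint $\gamma_!$, and $\Gamma(X,\gamma^*K)\simeq\Map(X,K)$, cf.\ \cite[A.1, A.4]{HA}.
\item[(P3)] If $X$ is the union of subpolyhedra $A$ and $B$, then $\Sh(X)$ is equivalent to $\Sh(A)\times_{\Sh(A\cap B)}\Sh(B)$. It is therefore the corresponding pushout of $\infty$-toposes \cite[6.3.2.3]{HTT}.
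\end{itemize}

\begin{dfn}
An \emph{$n$-distribution} on an $\infty$-topos $\Ee$ is a colimit-preserving functor $\Ee\to\Ss_{\leq n}$. We write $\Dist_n(\Ee)$ for the $\infty$-category of these, and $\star^n_\Ee$ for its terminal object.
\end{dfn}

The terminal object exists because $\Dist_n(\Ee)$ is presentable \cite[5.5.3.8]{HTT}. An $n$-distribution factors uniquely through $\Ee_{\leq n}$. If $\Ee=\Sh(C)$, restriction identifies $n$-distributions with \emph{cosheaves} of $n$-types, i.e.\ with functors $\mu:C\to\Ss_{\leq n}$ such that $\mu(c)$ is the colimit of $\mu$ over any covering sieve of $c$.

A geometric morphism $f:\Ff\to\Ee$ induces the pushforward $\mu\mapsto\mu f^*$, which has a right adjoint. In the following case this adjoint is explicit.

\begin{lma}\label{essential}
If $f^*:\Ee_{\leq n}\to\Ff_{\leq n}$ has a left adjoint $f_!$, then $\star^n_\Ff\simeq\star^n_\Ee\circ f_!$.
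\end{lma}

\begin{proof}
The adjunction $f_!\dashv f^*$ gives $\Nat(\mu f^*,\nu)\simeq\Nat(\mu,\nu f_!)$. So $\nu\mapsto\nu f_!$ is a right adjoint, and preserves terminal objects.
\end{proof}

For $U$ in $\Ee$, the functor $K\mapsto\Map(U,\gamma^*K)$ on $\Ss_{\leq n}$ is corepresented by a pro-$n$-type $\Pi_n(U)$, the $n$-truncated \emph{shape} of $U$, cf.\ \cite{AM,Ho}. Let $\widehat\Pi_n(U)$ be its limit. We call $\Ee$ \emph{locally $n$-connected} if $\gamma^*:\Ss_{\leq n}\to\Ee$ has a left adjoint. This adjoint is then $\Pi_n=\widehat\Pi_n$, and it is the terminal $n$-distribution by Lemma \ref{essential}. In general $\widehat\Pi_n$ is not a distribution, but we have the following.

\begin{lma}\label{pro}
For each $n$-distribution $\lambda$, the space $\Nat(\lambda,\widehat\Pi_n)$ is contractible. If $\Ee=\Sh(C)$ and the restriction of $\widehat\Pi_n$ to $C$ is a cosheaf of $n$-types, then it is the restriction of $\star^n_\Ee$.
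\end{lma}

\begin{proof}
Let $\lambda^*:\Ss_{\leq n}\to\Ee$ be right adjoint to $\lambda$. Maps $\lambda(U)\to\widehat\Pi_n(U)$ are natural transformations from $\Map(U,\gamma^*-)$ to $\Map(\lambda(U),-)\simeq\Map(U,\lambda^*-)$. By the Yoneda lemma, $\Nat(\lambda,\widehat\Pi_n)\simeq\Nat(\gamma^*,\lambda^*)$. Since $\gamma^*$ is the left Kan extension of its value at the point, this is $\Map(1,\lambda^*(1))$, which is contractible. The second claim follows because a natural transformation out of $\lambda$ is determined by its restriction to $C$.
\end{proof}

We say that a sequence $c_0\leftarrow c_1\leftarrow\cdots$ in $C$ \emph{enters} a sieve $R$ on $c_k$ if $c_l\to c_k$ belongs to $R$ for some $l\geq k$. It \emph{converges} if it enters every covering sieve on every $c_k$. In this case the left exact functor $G\mapsto\colim_kG(c_k)$ on $\Psh(C)$ inverts covering sieves, and so defines a point of $\Sh(C)$.

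\begin{dfn}\label{complete}
A site $C$ is \emph{complete} if one can choose covering sieves $R_j(c)$, for $c\in C$ and $j\in\NN$, such that every sequence $c_0\leftarrow c_1\leftarrow\cdots$ which enters all the sieves $R_j(c_k)$ converges.
\end{dfn}

\begin{sct}\textbf{Metric spaces.}
The site of open subsets of a complete metric space is complete. For $U\neq\emptyset$, let $R_j(U)$ consist of the open sets of diameter at most $2^{-j}$ whose closure lies in $U$. Let $R_j(\emptyset)$ be the empty sieve. A sequence entering these sieves consists of non-empty sets, and forms a neighbourhood basis of a point. Hence it converges.

Completeness cannot be omitted from Theorem \ref{intro1}. There is a connected, locally connected subset of the plane, with more than one point, which contains no perfect set \cite{KK}. Its terminal $0$-distribution has a singleton as global value, while all its paths are constant.
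\end{sct}

\begin{sct}\textbf{Countable sites.}\label{countable}
Call $C$ \emph{countable} if its homotopy category is essentially countable and its topology is generated by countably many sieves. Then $C$ is complete. Indeed, let the $R_j(c)$ enumerate the maximal sieve and the pullbacks of the generating sieves along all morphisms with domain $c$. Fix a sequence entering all $R_j(c_k)$. Consider the sieves $R$, on arbitrary objects $c$, such that the sequence enters $g^*R$ for every $g:c_k\to c$. They form a Grothendieck topology containing the generators. So the sequence converges.

If $C$ is an ordinary category, then geometric morphisms from a polyhedron $X$ to $\Sh(C)$ are the same as geometric morphisms between the ordinary toposes of sheaves of sets. By (P1), both are the functors from $C$ to sheaves of sets on $X$ whose stalks are flat and continuous. Our results thus apply to ordinary Grothendieck toposes.
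\end{sct}

\begin{sct}\textbf{Presheaves and slices.}\label{slices}
Any $C$ with the trivial topology is complete. If $C$ is complete and $U$ is a sheaf, then the site $C/U$ of $\Sh(C)/U$ is complete, since its covering sieves are those of $C$.
\end{sct}

\section{Selections and singular complexes}\label{selections}

In this section $C$ is a complete site and $\Ee=\Sh(C)$. Up to Theorem \ref{selection} we fix a polyhedron $X$ of dimension $d\leq n+1$, with poset of open sets $\Oo(X)$.\begin{lma}[cf.\ \cite{U}]\label{complexes}
Let $(\Omega_t)_{t\in X}$ be a family of $n$-connected subcomplexes of a simplicial complex $\Omega$. Assume that for each simplex of $\Omega$, the set of those $t$ for which it belongs to $\Omega_t$ is open. Then there is a continuous map $f:X\to|\Omega|$ with $f(t)\in|\Omega_t|$ for all $t$.
\end{lma}

\begin{proof}
We construct finite open covers $\Uu_0,\dots,\Uu_d$ of $X$ and non-empty finite subcomplexes $K_U$, for $U\in\Uu_i$, with two properties.
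\begin{itemize}
\item[(i)] $K_U\subset\Omega_t$ for all $t\in\overline U$.
\item[(ii)] Let $i>0$, and let $L_U$ be the union of the $K_{U'}$ for those $U'\in\Uu_0\sqcup\dots\sqcup\Uu_{i-1}$ which meet $U$. Then $L_U\subset K_U$, and each map $S^{i-1}\to|L_U|$ is null-homotopic in $|K_U|$.
\end{itemize}
Given $t$, the union $L$ of the previously constructed $K_{U'}$ with $t\in\overline{U'}$ is a finite subcomplex of $\Omega_t$. Since $i-1\leq n$, there is a non-empty finite $K$ with $L\subset K\subset\Omega_t$ in which the $(i-1)$-skeleton of $L$ is null-homotopic. Choose a neighbourhood $U$ of $t$ which satisfies (i) for $K_U=K$ and misses all $\overline{U'}$ not containing $t$. Then (ii) holds. Finitely many such $U$ form $\Uu_i$.

Triangulate $X$ so finely that each closed $i$-simplex $\xi$ lies in some $U(\xi)\in\Uu_i$. We define $f$ on $\xi$, with values in $|K_{U(\xi)}|$, by induction on $i$. For vertices this is trivial. For $i>0$, each proper face $\eta$ of $\xi$ lies in $U(\eta)\cap U(\xi)$. So $f$ takes $\partial\xi$ into $|L_{U(\xi)}|$, and extends over $\xi$ by (ii). By (i), $f(t)\in|\Omega_t|$.
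\end{proof}

The \emph{nerve} of a finite open cover $(V_i)_{i\in I}$ of $X$ is the poset $N$ of non-empty subsets $\sigma\subset I$ for which $V_\sigma=\bigcap_{i\in\sigma}V_i$ is non-empty, ordered by \emph{reverse} inclusion. For each $t$ there is a least $\sigma$ with $t\in V_\sigma$. Hence $\colim_NV_\sigma\simeq1$ in $\Sh(X)$.

\begin{lma}\label{nerve}
Let $Y:K\to\Sh(X)$ be a small diagram with $n$-connected colimit. Then there are a finite open cover $(V_i)$ of $X$ with nerve $N$, a functor $\kappa:N\to K$, and a natural transformation $V_\sigma\to Y(\kappa\sigma)$.
\end{lma}

\begin{proof}
The comma category $\Oo(X)\downarrow Y$ of triples $(W,k,W\to Y(k))$ is a cocartesian fibration over $K$. The colimit of $W$ over the fibre at $k$ is $Y(k)$, so that the colimit of $W$ over the whole comma category is $\colim_KY$. Choose a cofinal functor from a poset $Q$ to $\Oo(X)\downarrow Y$, cf.\ \cite[4.2.3.14--15]{HTT}, and write $W_q$ for the open set attached to $q$. The stalk of $\colim_QW_q$ at $t$ is the classifying space of $Q_t=\{q\mid t\in W_q\}$, which is therefore $n$-connected.

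Lemma \ref{complexes} yields $f:X\to|Q|$ with $f(t)\in|Q_t|$. Let $V_q$ be the preimage of the open star of the vertex $q$. Only finitely many $V_q$ are non-empty, and $V_q\subset W_q$. Each element $\sigma$ of the nerve $N$ of this cover is a chain in $Q$. The map $\sigma\mapsto\min\sigma$ is monotone, and $V_\sigma\subset W_{\min\sigma}$. Composing it with $Q\to\Oo(X)\downarrow Y$ gives the required data.
\end{proof}

We say that a functor $Z:\Ee\to\Sh(X)$ \emph{preserves colimits up to degree $n$} if the map $\colim Z(U_i)\to Z(\colim U_i)$ is $n$-connected for every small diagram. Inverse image functors have this property. So has $\gamma^*\mu$ for any $n$-distribution $\mu$.

Fix such a $Z$, with $Z(1)\simeq1$. Let $\Dd$ be the comma category of triples $(V,c,s)$, where $V\in\Oo(X)$, $c\in C$ and $s:V\to Z(c)$. An \emph{approximation} is a finite open cover $(V_i)$ with nerve $N$, together with a functor
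$$\phi:N\to\Dd,\qquad\phi(\sigma)=(V_\sigma,c_\sigma,s_\sigma).$$
Approximations exist, by Lemma \ref{nerve} applied to the restriction of $Z$ to $C$, since $\colim_Cc\simeq1$ in $\Ee$. A \emph{refinement} of $\phi$ is an approximation $\phi':N'\to\Dd$, together with a monotone map $r:N'\to N$ and a natural transformation $\phi'\to\phi r$.

\begin{lma}\label{refinement}
Let $\phi$ be an approximation, let $(O_i)$ be an open cover of $X$ with $\overline{O_i}\subset V_i$, and let $\epsilon>0$. Let $S_\sigma$ be covering sieves on the $c_\sigma$, such that for $\sigma_1\leq\sigma_2$ the morphism $c_{\sigma_1}\to c_{\sigma_2}$ takes $S_{\sigma_1}$ into $S_{\sigma_2}$. Then $\phi$ has a refinement such that, for all $\sigma'\in N'$,
\begin{itemize}
\item[(a)] $V'_{\sigma'}$ has diameter less than $\epsilon$;
\item[(b)] if $V'_{\sigma'}$ meets $O_i$ then $i\in r(\sigma')$;
\item[(c)] the morphism $c'_{\sigma'}\to c_{r(\sigma')}$ belongs to $S_{r(\sigma')}$.
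\end{itemize}
\end{lma}

\begin{proof}
Choose a finite open cover $(U_j)$ by sets of diameter less than $\epsilon$, so small that $U_j\subset V_i$ whenever $U_j$ meets $O_i$. Let $M$ be its nerve. The formula $\rho(\alpha)=\{i\mid U_\alpha\subset V_i\}$ defines a monotone map $\rho:M\to N$.

Let $K$ be the full subcategory of the comma category $C\downarrow c_{\rho(-)}$ on the pairs $(\alpha,g:e\to c_{\rho\alpha})$ with $g\in S_{\rho\alpha}$. By the hypothesis on the sieves, $K\to M$ is a cocartesian fibration with fibres $S_{\rho\alpha}$. Using the sections $s_{\rho\alpha}$, define
$$Y:K\to\Sh(X),\qquad Y(\alpha,g)=Z(e)\times_{Z(c_{\rho\alpha})}U_\alpha.$$
In $\Ee$, the colimit of $e$ over the covering sieve $S_{\rho\alpha}$ is $c_{\rho\alpha}$. Since colimits in $\Sh(X)$ are universal, the map from the colimit of $Y$ over the fibre at $\alpha$ to $U_\alpha$ is $n$-connected. Hence so is $\colim_KY\to\colim_MU_\alpha\simeq1$.

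Apply Lemma \ref{nerve} to $Y$. We get a cover with nerve $N'$ and, naturally in $\sigma'\in N'$, an object $(\alpha,g:e\to c_{\rho\alpha})$ of $K$, an inclusion $V'_{\sigma'}\subset U_\alpha$, and a section of $Z(e)$ over $V'_{\sigma'}$ lifting $s_{\rho\alpha}$. This is a refinement with $r(\sigma')=\rho(\alpha)$ and $c'_{\sigma'}=e$. Properties (a) and (b) follow from $V'_{\sigma'}\subset U_\alpha$, and (c) holds by definition of $K$.
\end{proof}

\begin{thm}\label{selection}
Let $X$ be a polyhedron of dimension at most $n+1$. Let $Z:\Ee\to\Sh(X)$ preserve colimits up to degree $n$, and let $z$ be a global section of $Z(1)$. Then there are a geometric morphism $x:X\to\Ee$ and a natural transformation $x^*\to Z$ whose component at $1$ is $z$.
\end{thm}

\begin{proof}
Replacing $Z(U)$ with $Z(U)\times_{Z(1)}1$, we may assume $Z(1)\simeq1$. Choose sieves $R_j(c)$ as in Definition \ref{complete}. We proceed in three steps: (1) we build a tower of approximations, (2) we show that it converges at every point of $X$, and (3) we pass to the limit.

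For (1), let $\phi_0$ be any approximation. Suppose that we have successive refinements $\phi_k:N_k\to\Dd$ for $k\leq m$, with transition maps $r$. Let $Q_m$ be the disjoint union of $N_0,\dots,N_m$. For $q'\in N_l$ and $q\in N_k$, put $q'\leq q$ if $l\geq k$ and $r^{l-k}(q')\leq q$ in $N_k$. The poset $Q_{k+1}$ is the mapping cylinder of $N_{k+1}\to Q_k$. Hence the $\phi_k$ and the transformations $\phi_{k+1}\to\phi_kr$ assemble into a functor $Q_m\to\Dd$ extending $Q_{m-1}\to\Dd$. We write it $q\mapsto(V_q,c_q,s_q)$.

For $\sigma\in N_m$, let $S_\sigma$ be the intersection of the pullbacks of $R_j(c_q)$ along $c_\sigma\to c_q$, for all $q\geq\sigma$ in $Q_m$ and all $j\leq m$. This is a finite intersection of covering sieves, and the $S_\sigma$ are compatible as required in Lemma \ref{refinement}. Choose an open shrinking $(O_i)$ of the $m$-th cover with $\overline{O_i}\subset V_i$, and put $O_\sigma=\bigcap_{i\in\sigma}O_i$. Let $\phi_{m+1}$ be given by Lemma \ref{refinement} with $\epsilon=1/(m+1)$.

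Let $Q$ be the union of the $Q_m$, with the \emph{smaller} order relation
$$q'\preceq q\quad\Longleftrightarrow\quad q'\leq q\ \text{ and }\ O_{q'}\subset O_q.$$
We obtain functors $O:Q\to\Sh(X)$ and $c:Q\to C$, and by restriction of the $s_q$ a natural transformation $s:O_q\to Z(c_q)$.

For (2), fix $t\in X$ and put $Q_t=\{q\mid t\in O_q\}$. This set meets every $N_l$. Let $q\in Q_t\cap N_k$ and $q'\in Q_t\cap N_l$ with $l>k$, and let $q''$ be the image of $q'$ in $N_{k+1}$. Then $t\in V_{q'}\subset V_{q''}$, so that $V_{q''}$ meets $O_i$ for each $i\in q$. By Lemma \ref{refinement}(b) we get $r(q'')\leq q$, whence $q'\leq q$. Moreover $O_{q'}$ contains $t$ and has diameter less than $1/l$, so it lies in $O_q$ if $l$ is large.

Thus each element of $Q_t$ is $\succeq$ all elements of $Q_t$ of sufficiently large level. It follows that $Q_t$ is cofiltered and has a coinitial sequence $q_0\succeq q_1\succeq\cdots$ whose levels tend to infinity.

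Given $k$ and $j$, choose $m\geq j$ at least as large as the level of $q_k$, and let $q_l$ have level greater than $m$. Let $q''$ be the image of $q_l$ in $N_{m+1}$. Then $c_{q_l}\to c_{q_k}$ factors through $c_{q''}\to c_{r(q'')}$, which belongs to $S_{r(q'')}$ by Lemma \ref{refinement}(c). Since $r(q'')\leq q_k$, the morphism $c_{q_l}\to c_{q_k}$ belongs to $R_j(c_{q_k})$. By completeness, the sequence $(c_{q_l})$ converges.

For (3), let $O_!:\Psh(Q)\to\Sh(X)$ be the colimit-preserving extension of $O$. Let $c^*:\Psh(C)\to\Psh(Q)$ be restriction, with left adjoint $c_!$. The stalk of $O_!c^*G$ at $t$ is
$$\colim_{q\in Q_t^{\mathrm{op}}}G(c_q)\simeq\colim_lG(c_{q_l}).$$
By (2) and (P1), $O_!c^*$ is left exact and inverts covering sieves. So $O_!c^*\simeq x^*a$ for a geometric morphism $x:X\to\Ee$. By left Kan extension, $s$ induces a transformation $O_!\to Zac_!$, and we obtain
$$x^*a\simeq O_!c^*\longrightarrow Zac_!c^*\longrightarrow Za.$$
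Since $a$ is a localisation, this comes from a transformation $x^*\to Z$.
\end{proof}

Let $\mu$ be an $n$-distribution on $\Ee$. For any polyhedron $X$, let $\el_\mu(X)$ be the space of pairs $(x,\theta)$ consisting of a geometric morphism $x:X\to\Ee$ and a natural transformation $\theta:x^*\to\gamma^*\mu$. By (P2), $\theta$ is a map to $\mu$ from the pushforward $\tau_{\leq n}\gamma_!x^*$ of the terminal $n$-distribution of $X$. So $\el_\mu$ is the \emph{object of elements} of $\mu$ in the sense of \cite[Lemma 1.1]{BK}, tested on polyhedra. Evaluating $\theta$ at $1$ gives a map
$$\el_\mu(X)\to\Map(X,\mu(1)),$$
natural in $X$. By (P3), both sides take unions of subpolyhedra to pullbacks. Spaces of geometric morphisms may be large; we form them, and their colimits, in a larger universe.

\begin{prp}\label{extension}
Let $X$ be a polyhedron of dimension at most $n+1$, and $Y$ a subpolyhedron. Then the following map is surjective on components:
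$$\el_\mu(X)\longrightarrow\el_\mu(Y)\times_{\Map(Y,\mu(1))}\Map(X,\mu(1)).$$
\end{prp}

\begin{proof}
By induction on simplices we may assume $(X,Y)=(\Delta^k,\partial\Delta^k)$. Consider a point of the target. It consists of $(x,\theta)\in\el_\mu(Y)$, a map $m:X\to\mu(1)$, and an identification of $m|_Y$ with $\theta_1$.

Let $i:A\cong Y\times[0,1]\to X$ be a closed collar of $Y$, and $j:B\cong Y\times[0,1)\to X$ the corresponding open collar. Pull $(x,\theta)$ back along the retraction $A\to Y$ to get $(x_A,\theta_A)$. As $Y\to A$ is a homotopy equivalence, the given identification extends to one of $m|_A$ with $(\theta_A)_1$. Using $\theta_A$, put
$$Z=\gamma^*\mu\times_{i_*i^*\gamma^*\mu}i_*x_A^*\ :\ \Ee\to\Sh(X).$$
This functor restricts to $x_A^*$ on $A$ and to $\gamma^*\mu$ on $X\setminus A$. So it preserves colimits up to degree $n$. The map $m$, together with the identification over $A$, is exactly a global section $z$ of $Z(1)$.

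Theorem \ref{selection} provides $y:X\to\Ee$ and $y^*\to Z$ with component $z$ at $1$. We correct $y$ near the boundary by forming the pushout of functors
$$\bar x^*=y^*\sqcup_{j_!j^*y^*}j_!j^*Z,$$
through which $y^*\to Z$ factors. The stalks of $\bar x^*$ are those of $x_A^*$ at points of $B$, and those of $y^*$ elsewhere. By (P1), $\bar x^*$ is the inverse image of a geometric morphism $\bar x:X\to\Ee$.

Let $\bar\theta$ be the composite $\bar x^*\to Z\to\gamma^*\mu$. The map $\bar x^*\to Z$ is invertible over $B$, so it identifies the restriction of $(\bar x,\bar\theta)$ to $Y$ with $(x,\theta)$. Its component at $1$ is $z$. Therefore $(\bar x,\bar\theta)$ lifts the given point.
\end{proof}

For $U$ in $\Ee$, let $\el_\mu(X,U)$ be the space of triples $(x,\theta,u)$, where $(x,\theta)\in\el_\mu(X)$ and $u$ is a global section of $x^*U$. Sending such a triple to $\theta_U(u)$ defines a map to $\Map(X,\mu(U))$, natural in $X$ and $U$. In particular, the simplicial space $\el_\mu(\Delta^\bullet,U)$ is augmented over $\mu(U)$.

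\begin{thm}\label{representation}
For every $n$-distribution $\mu$ on $\Ee$, the augmentation induces a natural equivalence
$$\tau_{\leq n}\,|\el_\mu(\Delta^\bullet,U)|\simeq\mu(U).$$
\end{thm}

\begin{proof}
Let $p:\Ee/U\to\Ee$ be the projection, and $p_!$ the forgetful functor. Pairs $(x,u)$ correspond to geometric morphisms $x_U:X\to\Ee/U$, with $x^*=x_U^*p^*$, cf.\ \cite[6.3.5]{HTT}. The adjunction $p_!\dashv p^*$ gives $\Nat(x_U^*p^*,\gamma^*\mu)\simeq\Nat(x_U^*,\gamma^*\mu p_!)$. So $\el_\mu(X,U)\simeq\el_{\mu p_!}(X)$, compatibly with the maps to $\Map(X,\mu(U))$. By Section \ref{slices} we may thus assume $U=1$.

Let $F_\bullet$ be the fibre of $\el_\mu(\Delta^\bullet)$ over a point of $\mu(1)$. By (P3), its $k$-th matching object is the fibre of $\el_\mu(\partial\Delta^k)\to\Map(\partial\Delta^k,\mu(1))$ over the constant map. By Proposition \ref{extension}, the $k$-th matching map of $F_\bullet$ is surjective on components for $k\leq n+1$.

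If $n=\infty$ then $F_\bullet$ is a hypercovering of the point, and $|F_\bullet|$ is contractible \cite[6.5.3.11]{HTT}. If $n$ is finite, the same holds for the $(n+1)$-coskeleton of $F_\bullet$. This agrees with $F_\bullet$ in degrees $\leq n+1$, so that $|F_\bullet|$ is $n$-connected. In both cases $|\el_\mu(\Delta^\bullet)|\to\mu(1)$ is an $n$-connected map to an $n$-type.
\end{proof}

\begin{thm}\label{main}
Let $\Ee$ be the $\infty$-topos of sheaves on a complete site. For $0\leq n\leq\infty$, the functor $\tau_{\leq n}\Sing$ is the terminal $n$-distribution on $\Ee$.
\end{thm}

\begin{proof}
Take $\mu=\star^n_\Ee$. For any $x:X\to\Ee$, the space
$$\Nat(x^*,\gamma^*\mu)\simeq\Nat(\tau_{\leq n}\gamma_!x^*,\mu)$$
is contractible. Forgetting $\theta$ thus identifies $\el_\mu(\Delta^\bullet,U)$ with the simplicial space of geometric morphisms $\Delta^\bullet\to\Ee/U$, naturally in $U$. Theorem \ref{representation} gives $\tau_{\leq n}\Sing\simeq\star^n_\Ee$.
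\end{proof}

In particular $\Sing(U)$ is essentially small. We write $\Sing(\Ee)$ for $\Sing(1)$.

\section{Galois theory for toposes}\label{galois}

If $f^*$ has a left adjoint $f_!$, then $f:\Ff\to\Ee$ has the comprehensive factorisation $\Ff\to\Ee/f_!(1)\to\Ee$. Its left part turns out to be a weak homotopy equivalence, whatever the local structure of $\Ee$ and $\Ff$.

\begin{thm}\label{vietoris}
Let $f:\Ff\to\Ee$ be a geometric morphism between $\infty$-toposes with complete sites. Assume that $f^*:\Ee_{\leq n}\to\Ff_{\leq n}$ has a left adjoint $f_!$. Then $\Ff\to\Ee/f_!(1)$ induces an equivalence of $n$-truncated singular complexes.
\end{thm}

\begin{proof}
For $V$ in $\Ff_{\leq n}$, the unit of the adjunction defines $\Ff/V\to\Ee/f_!(V)$. We get a natural transformation $\tau_{\leq n}\Sing(V)\to\tau_{\leq n}\Sing(f_!V)$. By Theorem \ref{main} and Lemma \ref{essential}, its source and target are both terminal in $\Dist_n(\Ff)$. So it is invertible.
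\end{proof}

\begin{cor}\label{higher}
Let $\Ee$ be a locally $n$-connected $\infty$-topos with a complete site.
\begin{itemize}
\item[(a)] There is a natural equivalence $\tau_{\leq n}\Sing(U)\simeq\Pi_n(U)$.
\item[(b)] For $1\leq k\leq n+1$, a geometric morphism $\partial\Delta^k\to\Ee$ extends to $\Delta^k$ if and only if the induced map $\partial\Delta^k\to\Pi_n(1)$ is null-homotopic.
\item[(c)] If $n=\infty$, homotopy classes of geometric morphisms from a polyhedron $X$ to $\Ee$ correspond bijectively to homotopy classes of maps $X\to\Pi_\infty(1)$.
\end{itemize}
\end{cor}

\begin{proof}
Here $\star^n_\Ee=\Pi_n$, so (a) is Theorem \ref{main}. For $\mu=\Pi_n$, the space $\el_\mu(X)$ is the space of geometric morphisms $X\to\Ee$. Hence (b) and (c) follow from Proposition \ref{extension} for the pairs $(\Delta^k,\partial\Delta^k)$, $(X,\emptyset)$ and $(X\times[0,1],X\times\{0,1\})$.
\end{proof}

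\begin{sct}\textbf{\'Etale toposes.}
Let $B$ be a connected normal scheme of finite type over a countable noetherian ring. Let $C$ be the category of connected \'etale $B$-schemes of finite type, with jointly surjective families as covers. Each cover has a finite subcover, so that $C$ is a countable site for the \'etale topos $B_\et$.

Every $V$ in $C$ is normal and noetherian. Hence $\Pi_1(V)$ is profinite \cite[Theorem 11.1]{AM}, and is Grothendieck's fundamental groupoid of $V$. So $\widehat\Pi_1(V)$ is a connected groupoid whose vertex groups are the \'etale fundamental groups of $V$, viewed as abstract groups. These groups satisfy the van Kampen theorem for profinite groups. We need the same for \emph{abstract} groups.
\end{sct}

\begin{lma}\label{vankampen}
The functor $\widehat\Pi_1$ is a cosheaf of groupoids on $C$.
\end{lma}

\begin{proof}
Let $\bar\eta$ be a separable closure of the generic point of $B$, with Galois group $G$. Let $\nu(U)$ be the space of homotopy orbits of the abstract group $G$ acting on the stalk $U_{\bar\eta}$. This is a distribution. For $V$ in $C$, the stalk $V_{\bar\eta}$ is a finite transitive $G$-set, and $\nu(V)$ is its action groupoid. The vertex groups are the open stabilisers $G_v$.

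Sending $v$ to its fibre functor defines a natural functor $\nu(V)\to\widehat\Pi_1(V)$. On vertex groups it is a surjection $G_v\to\pi_1^\et(V,v)$ with closed kernel $N_v$. A finite Galois extension of the function field of $V$ is fixed by $N_v$ if and only if the normalisation of $V$ in it is \'etale \cite[V.8.2]{SGA1}.

Let $R$ be a covering sieve on $U\in C$, and fix $u\in U_{\bar\eta}$. Since $\colim_R\nu\simeq\nu(U)$, the groupoid $\colim_R\widehat\Pi_1$ is connected with vertex group $G_u/M$. Here $M\subset N_u$ is the abstract normal subgroup generated by the $N_v$, for all $V\to U$ in $R$ and all $v\in V_{\bar\eta}$ above $u$. We must show that $M=N_u$.

Choose a finite covering family $(V_i\to U)$ in $R$. Let $I$ be the finite $G_u$-set of points above $u$ in the stalks of the $V_i$. The subgroups $N_v$, $v\in I$, are permuted by conjugation, and generate a normal subgroup $M'\subset M$ of $G_u$. We claim that $M'$ is closed.

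Let $G_0$ be the open normal subgroup of $G_u$ which fixes $I$ pointwise. The groups $N_v\cap G_0$ are closed and normal in $G_0$. Their product $M_0$ is therefore a closed subgroup, and it is normal in $G_u$. In $G_u/M_0$, the images of the $N_v$, $v\in I$, are finite groups. Their union is a finite, conjugation-invariant set of elements of finite order. By Dietzmann's lemma \cite[14.5.7]{R}, such a set generates a finite group. So $M_0$ has finite index in $M'$, which proves the claim.

Now let $H$ be an open normal subgroup of $G_u$ containing $M'$, and let $U'$ be the normalisation of $U$ in the fixed field of $H$. Normalisation commutes with \'etale base change, and $N_v\subset H$ for $v\in I$. So $U'$ is \'etale over $U$ after pullback to each $V_i$. Hence $U'\to U$ is \'etale, i.e.\ $N_u\subset H$. Being closed and normal, $M'$ is the intersection of these $H$. Thus $N_u\subset M'\subset M$.
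\end{proof}

\begin{thm}\label{etale}
Let $B$ be a connected normal scheme of finite type over a countable noetherian ring. Then $\Sing(B_\et)$ is connected, and for each geometric point $b$, monodromy induces an isomorphism
$$\pi_1(\Sing(B_\et),b)\cong\pi_1^\et(B,b).$$
\end{thm}

\begin{proof}
Simplices have trivial shape, so functoriality of $\Pi_1$ gives a natural map $\tau_{\leq1}\Sing\to\widehat\Pi_1$, which is the monodromy. On $C$, its source is the terminal cosheaf of groupoids by Section \ref{countable} and Theorem \ref{main}. So is its target, by Lemmas \ref{vankampen} and \ref{pro}. The map is thus invertible at the object $B$ of $C$.
\end{proof}

\begin{sct}\textbf{Locally constant objects.}
We now consider ordinary Grothendieck toposes, and write $\Cov(\Ee)$ for the category of locally constant objects of $\Ee$. An object $U$ is \emph{simply connected} if it is connected and every locally constant object of $\Ee/U$ is constant. Let $\Top_{sc}$ be the $(2,1)$-category of those locally connected toposes whose terminal object is covered by simply connected objects $U_i$. It contains all presheaf toposes, and all locally path-connected, semi-locally simply connected spaces.

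For such a topos, descent along the $U_i$ gives $\Cov(\Ee)\simeq\Set^{\Pi\Ee}$, cf.\ \cite{BD}. The groupoid $\Pi\Ee$ has the indices $i$ as objects, the components of the $U_i\times U_j$ as generators, and the components of the triple products as relations. Colimits and finite limits in $\Cov(\Ee)$ are computed in $\Ee$.

Recall from \cite{BK} that adjunctions $f_!:P\Ff\rightleftarrows P\Ee:f^*$ between categories with terminal objects form a \emph{comprehension scheme} if, for each $\Ee$, the functor $f\mapsto f_!(1)$ on morphisms with codomain $\Ee$ has a fully faithful right adjoint. The values of this adjoint are the \emph{coverings}. The scheme is \emph{consistent} if each covering $p:\Ff\to\Ee$ induces an equivalence $P\Ff\simeq P\Ee/p_!(1)$.
\end{sct}

\begin{prp}\label{scheme}
The assignment $\Ee\mapsto\Cov(\Ee)$ is a consistent comprehension scheme on $\Top_{sc}$ which satisfies Frobenius reciprocity. Every morphism factors, essentially uniquely, as a morphism which is bijective on components and surjective on fundamental groups, followed by a covering $\Ee/A\to\Ee$ with $A$ locally constant.

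If $\Ee$ has a complete site of simply connected objects, then $\Pi\Ee$ is the fundamental groupoid of $\Sing(\Ee)$.
\end{prp}

\begin{proof}
For $f:\Ff\to\Ee$, the functor $f^*:\Cov(\Ee)\to\Cov(\Ff)$ preserves colimits and finite limits. Flat functors on a groupoid are representable, so $f^*$ is restriction along a functor $\Pi\Ff\to\Pi\Ee$. It therefore has a left adjoint $f_!$. Since restriction along a functor of groupoids preserves exponentials, Frobenius reciprocity holds.

Let $A$ be locally constant. The sheets of $A$ over the $U_i$ are simply connected and cover $A$, so that $\Ee/A$ belongs to $\Top_{sc}$. Lifts of $f$ to $\Ee/A$ are global sections of $f^*A$, i.e.\ maps $f_!(1)\to A$. Thus the fully faithful functor $A\mapsto\Ee/A$ is the required right adjoint. An object over $A$ is locally constant in $\Ee/A$ if and only if it is constant over each sheet, i.e.\ if and only if it is locally constant in $\Ee$. This is consistency.

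By consistency, the morphism $g:\Ff\to\Ee/f_!(1)$ satisfies $g_!(1)\cong1$. For a functor of groupoids this condition means bijectivity on components and surjectivity on vertex groups. It also means that $g^*$ is bijective on global sections of locally constant objects, so that $g$ is left orthogonal to all coverings. This gives the factorisation and its uniqueness, as in \cite[Theorem 1.7]{BK}.

Finally, on a site of simply connected objects the constant groupoid-valued presheaves are stacks. The associated $\infty$-topos is thus locally $1$-connected. Both $\Pi_1(1)$ and $\Pi\Ee$ classify torsors under discrete groupoids, so they are equivalent. Corollary \ref{higher} applies.
\end{proof}

\begin{rmk}
The conjecture of \cite[Remark 3.10]{BK} mentions two larger classes, and Proposition \ref{scheme} extends to neither.

For locally connected toposes the left adjoints need not exist. The topos of continuous $\widehat\ZZ$-sets is generated by its locally constant objects. The product of the objects $\ZZ/m$, $m\geq1$, is empty in this topos. So the inverse image functor of its point does not preserve products, and has no left adjoint.

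Barr and Diaconescu \cite{BD} call a locally connected topos locally simply connected if a single cover trivialises all its locally constant objects. This class is not closed under coverings, and its coverings do not compose. Indeed, let $K=(\ZZ/2)^\ZZ$ with the product topology, and let $G=K\rtimes\ZZ$, where $\ZZ$ acts by the shift. A continuous $G$-set is locally constant if and only if an open normal subgroup acts trivially on it. Every open normal subgroup contains $K$. So the object $G/K$ trivialises all locally constant $G$-sets. But the slice over $G/K$ is the topos of continuous $K$-sets, which is not locally simply connected. Moreover, if $K_0\subset K$ is the kernel of a coordinate projection, then $G/K_0\to G/K$ and $G/K\to1$ are locally constant, while their composite is not.
\end{rmk}

\begin{rmk}
We close with some related work. Moerdijk and Wraith \cite{MW} remove countability in degree zero by changing the base along an open surjection. We have not developed the corresponding internal form of Corollary \ref{higher}, and our results are proved for complete sites only.

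Without local connectivity, Berger and Iwaniack \cite{BI} study a profinite fundamental group of connected toposes, and Caramello and Osmond \cite{CO} factor geometric morphisms through pro-\'etale ones. These constructions, like the shape (cf.\ \cite{Ho,Le}), compensate for a missing left adjoint by passing to pro-objects. Theorem \ref{main} describes what is obtained if one insists on values in spaces. For coherent $\infty$-toposes, Haine \cite{Ha} studies homotopy types built from condensed $\infty$-categories of points. Their relation to the singular complex remains to be determined.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{BD} M. Barr and R. Diaconescu, \emph{On locally simply connected toposes and their fundamental groups}, Cahiers Topologie G\'eom. Diff\'erentielle 22 (1981), 301--314.

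\bibitem{BI} C. Berger and V. Iwaniack, \emph{On the profinite fundamental group of a connected Grothendieck topos}, arXiv:2304.05338.

\bibitem{BK} C. Berger and R. M. Kaufmann, \emph{Comprehensive factorisation systems}, arXiv:1710.09438.

\bibitem{BF} M. Bunge and J. Funk, \emph{Singular coverings of toposes}, Lecture Notes in Math. 1890, Springer, 2006.

\bibitem{BM} M. Bunge and I. Moerdijk, \emph{On the construction of the Grothendieck fundamental group of a topos by paths}, J. Pure Appl. Algebra 116 (1997), 99--113.

\bibitem{CO} O. Caramello and A. Osmond, \emph{On a (terminally connected, pro-etale) factorization of geometric morphisms}, arXiv:2502.04213.

\bibitem{DS} J. Dydak and J. Segal, \emph{Local $n$-connectivity of decomposition spaces}, Topology Appl. 18 (1984), 43--58.

\bibitem{F} J. Funk, \emph{The display locale of a cosheaf}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 36 (1995), 53--93.

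\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ha} P. J. Haine, \emph{Classifying anima of condensed $\infty$-categories of points}, arXiv:2602.21330.

\bibitem{Ho} M. Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra 222 (2018), 1859--1877.

\bibitem{KK} B. Knaster and C. Kuratowski, \emph{A connected and connected im kleinen point set which contains no perfect subset}, Bull. Amer. Math. Soc. 33 (1927), 106--109.

\bibitem{Le} G. Lehner, \emph{Shape theory of $\infty$-topoi: inverse limits, products, and (co)homology}, arXiv:2608.17525.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem{Mi} E. Michael, \emph{Continuous selections II}, Ann. of Math. 64 (1956), 562--580.

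\bibitem{Mo} I. Moerdijk, \emph{Classifying spaces and classifying topoi}, Lecture Notes in Math. 1616, Springer, 1995.

\bibitem{MW} I. Moerdijk and G. C. Wraith, \emph{Connected locally connected toposes are path-connected}, Trans. Amer. Math. Soc. 295 (1986), 849--859.

\bibitem{R} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Math. 80, Springer, 1996.

\bibitem{U} V. V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. 85 (1998), 351--374.

\end{thebibliography}

\end{document}
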